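\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[The effective sample size of linear mixed models]{The effective sample size of high dimensional linear mixed models under arbitrary linkage disequilibrium}
\author{Claude}
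\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear mixed model used to estimate heritability when the numbers of individuals and of markers are comparable. The markers are Gaussian with an arbitrary covariance matrix. The effects may have any law satisfying a concentration condition, for instance a sparse one. We prove that, when the environmental variance is unknown, a sample of size $n$ is as informative about the effects as a Gaussian summary statistic based on $n/(1-R^2)$ individuals, where $R^2$ is the best achievable prediction accuracy. More precisely, away from first order phase transitions, every decision problem with a bounded loss and finitely many actions has asymptotically the same Bayes risk in the two models, up to an arbitrarily small relative change of the sample size. The comparison is fine enough to apply to tests, to fine mapping and to the estimation of the genetic variance and of the proportion of causal markers at the rate $\sqrt n$.
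\end{abstract}

\section{Introduction}

In a genome wide association study, a trait is measured on $n$ individuals genotyped at $N$ markers. Once the fixed effects are projected out, the usual linear mixed model is
\begin{equation}\label{eq:model}
\Y=\Z\bu+\mathbf e .
\end{equation}
We assume that the rows of the $n\times N$ matrix $\Z$ are independent with law $\Nor(0,\Sigma)$, that $\mathbf e\sim\Nor(0,\sigma^2\Id)$, and that $\Z$, $\bu$ and $\mathbf e$ are independent. The matrix $\Sigma$ describes the linkage disequilibrium (LD). We put $\theta=\Sigma^{1/2}\bu$, so that $|\theta|^2$ is the genetic variance.

Bonnet, Gassiat and L\'evy-Leduc \cite{BGL} considered independent markers and sparse effects,
\begin{equation}\label{eq:sparse}
u_j\stackrel{\text{i.i.d.}}{\sim}(1-q)\delta_0+q\,\Nor\big(0,\rho/(Nq)\big).
\end{equation}
They showed that the Gaussian likelihood estimator of the heritability $\rho/(\rho+\sigma^2)$ is $\sqrt n$-consistent when $n/N\to a>0$, and asymptotically normal for Gaussian markers. Related results are in \cite{DE,JLPYZ}. They left two issues open, namely LD and the estimation of $q$. Both belong to a broader question. For a given LD pattern and a given genetic architecture, how much information about $\bu$ does a sample of size $n$ contain?

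We answer this question by comparing \eqref{eq:model} with a model that has no design matrix. In the \emph{summary model} of size $t$, one observes
\begin{equation}\label{eq:summary}
\Sigma\bu+t^{-1/2}\Sigma^{1/2}W,\quad W\sim\Nor(0,\Id),\qquad\text{or equivalently}\qquad S_t=t\theta+B_t,
\end{equation}
where $B$ is a standard Brownian motion in $\mathbb R^N$. With $t=n$, this is essentially the likelihood used for marginal association statistics of a standardized trait \cite{ZS}. We prove that the individual level data correspond to $t=n/v$, where $v$ is the smallest achievable mean squared prediction error. For a standardized trait, $v=1-R^2$. One value of $t$ serves for all questions about $\bu$.

The factor $1-R^2$ appears in the formula of Daetwyler, Villanueva and Woolliams \cite{DVW} for the accuracy of genomic prediction. In information theory, the reduction of \eqref{eq:model} to a Gaussian channel with inflated noise is the decoupling principle of \cite{Tanaka,GV}. For $\Sigma=\Id$ and i.i.d.\ effects, the corresponding formula for the mutual information was proved in \cite{RP,BMDK,BKMMZ}, and \cite{Gabrie} treats some dependent effects. These results determine the log-likelihood up to $o(n)$. The power of a test, or the constant in the risk of a $\sqrt n$-consistent estimator, depends on log-likelihood ratios up to $o(1)$.

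Finer results are known for particular quantities. Finite dimensional posterior marginals are studied in \cite{SS,MRS}. For correlated Gaussian designs, \cite{CMW} compares the Lasso with its analogue in \eqref{eq:summary}. Lee and Deb \cite{LD} estimate a parametric law of the effects efficiently when $N=o(n^{2/3})$ and the design has independent entries. Fan, Shen, Wang and Wu \cite{FSWW} estimate this law consistently for correlated designs. The classical equivalences between regression and white noise \cite{BL,Meister} concern regimes where the regression function is estimated consistently, and there the noise level is not inflated. To our knowledge, no comparison valid for arbitrary functions of the effects was available when $N$ is of order $n$, even for $\Sigma=\Id$.

Our proof exchanges individuals for summary information, one at a time. We find the exchange rate by a form of the adaptive interpolation method \cite{BM}, read as a Hamilton--Jacobi equation as in \cite{Mourrat}. The new step is to show that each exchange alters posterior expectations by $o(1/n)$ on average. It rests on the invariance of the posterior under rotations of pairs of individuals, which forces the effect of one individual to be a quadratic polynomial of its data. This argument is inspired by the collision invariants of Kac's model \cite{Kac}.

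Section \ref{sec:theory} states the results and Section \ref{sec:examples} works out two examples. Section \ref{sec:discussion} discusses the limits of the results, and Section \ref{sec:proofs} contains the proofs.

\section{Theoretical results}\label{sec:theory}

The dimension $N$, the matrix $\Sigma$ and the law of $\bu$ may depend on $n$. The vector $\bu$ may come with an arbitrary label $H$, such as a hyperparameter or the index of a hypothesis. The pair $(\bu,H)$ is independent of the genotypes, of $\sigma^2$ and of the noises.

\begin{assumption}\label{ass:1}
We have $N=O(n)$, $\E|\theta|^2=O(1)$ and
\begin{equation}\label{eq:levy}
\sup\{\Var g(\theta): g\text{ is $1$-Lipschitz on }\mathbb R^N\}\longrightarrow0 .
\end{equation}
For each $\gamma\ge0$, the mutual information between $\theta$ and $S_{\gamma n}$, divided by $n$, has a limit $I(\gamma)$.
\end{assumption}

The last condition always holds along a subsequence. Condition \eqref{eq:levy} requires no structure of $\Sigma$.

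\begin{lemma}\label{lem:levy}
Let $\|\Sigma\|_{\op}=O(1)$ and $\bu=b/\sqrt N$. Suppose that the $b_j^2$ are uniformly integrable and that the $b_j$ split into independent groups of bounded size. Then \eqref{eq:levy} holds. It also holds for any $\tilde\bu$ such that $\E|\tilde\bu-\bu|^2\to0$.
\end{lemma}

The next assumption says that the environmental variance is not known to within $n^{-1/2}$.

\begin{assumption}\label{ass:2}
We have $\sigma^2=\sigma_0^2+\tau_nU$, where $\sigma_0^2>0$, $\tau_n\to0$ and $\sqrt n\,\tau_n\to\infty$. The variable $U$ has a compactly supported $C^1$ density with finite Fisher information.
\end{assumption}

Let $\gamma_-$ and $\gamma_+$ be the smallest and the largest minimizer on $(0,\infty)$ of
\begin{equation}\label{eq:potential}
\gamma\longmapsto I(\gamma)+\tfrac12\sigma_0^2\gamma-\tfrac12\log\gamma .
\end{equation}
When they coincide, we write $\gamma_\star$ for their common value. Our first result identifies the optimal prediction error.

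\begin{theorem}\label{th:prediction}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold. Every minimizer of \eqref{eq:potential} satisfies $1/\gamma=\sigma_0^2+2I'(\gamma)$, and
\[
\frac1{\gamma_+}-o(1)\le\sigma_0^2+\E\big|\theta-\E[\theta\mid\Y,\Z]\big|^2\le\frac1{\gamma_-}+o(1).
\]
\end{theorem}

Our main result is the following comparison.

\begin{theorem}\label{th:main}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold. Fix $d\ge1$, $\epsilon\in(0,\gamma_-)$ and a continuous convex function $F$ on $[0,1]^d$. For every sequence of measurable functions $\varphi=\varphi_n(\bu,H)$ with values in $[0,1]^d$,
\[
\E F\big(\E[\varphi\mid S_{(\gamma_--\epsilon)n}]\big)-o(1)
\le\E F\big(\E[\varphi\mid\Y,\Z]\big)
\le\E F\big(\E[\varphi\mid S_{(\gamma_++\epsilon)n}]\big)+o(1).
\]
\end{theorem}

Since the sequence $\varphi_n$ is arbitrary, the error terms are uniform in $\varphi$. Take for $\varphi_1,\dots,\varphi_d$ the losses of $d$ actions, and $F(x)=-\min_lx_l$. Then the Bayes risk in Model \eqref{eq:model} lies between the Bayes risks in the two summary models, up to $o(1)$.

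The two bounds usually merge. Suppose that $\gamma_-=\gamma_+$ and that
\begin{equation}\label{eq:stable}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\E\big|\E[\varphi\mid S_{(\gamma_\star+\epsilon)n}]-\E[\varphi\mid S_{(\gamma_\star-\epsilon)n}]\big|^2=0 .
\end{equation}
Polynomials are differences of convex functions on the cube, so $\E[\varphi\mid\Y,\Z]$ and $\E[\varphi\mid S_{\gamma_\star n}]$ then have the same limit laws. These two conditions are generic. If the sample size is changed to $\alpha n$, the last term of \eqref{eq:potential} is multiplied by $\alpha$, and the sets of minimizers for distinct $\alpha$ are disjoint and ordered. Moreover $\E|\E[\varphi\mid S_{\gamma n}]|^2$ is monotone in $\gamma$. Along a subsequence where it converges for every $\gamma$, both conditions therefore hold for all but countably many $\alpha$.

We now return to the model of \cite{BGL}, with arbitrary LD. Let $q_N$ be the proportion of non null effects, and let
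\[
\eta_n=\frac{|\theta|^2}{|\Y|^2/n}
\]
be the heritability on the scale of the empirically standardized trait.

\begin{theorem}\label{th:heritability}
Let $n/N\to a>0$, and let $\Sigma$ be a correlation matrix with $\|\Sigma\|_{\op}=O(1)$. Let $H$ be a bounded random vector. Given $H$, let $\bu$ have the law \eqref{eq:sparse} with $(\rho,q)=(\rho_0,q_0)+H/\sqrt N$, where $\rho_0>0$ and $q_0\in(0,1)$. Suppose that Assumption \ref{ass:2} holds and that the limit $I$ exists. Let $T$ be $\sqrt n(|\theta|^2-\rho_0)$, $\sqrt n(q_N-q_0)$ or a coordinate of $H$. Then, for every $\epsilon\in(0,\gamma_-)$,
\[
\E\Var(T\mid S_{(\gamma_++\epsilon)n})-o(1)\le\E\Var(T\mid\Y,\Z)\le\E\Var(T\mid S_{(\gamma_--\epsilon)n})+o(1).
\]
For the first choice of $T$, we also have
\[
n\,\E\Var(\eta_n\mid\Y,\Z)=(\rho_0+\sigma_0^2)^{-2}\,\E\Var(T\mid\Y,\Z)+o(1).
\]
\end{theorem}

The middle term is the smallest mean squared error of any estimator of $T$. Thus the summary model determines the constant in the optimal risk, and not only its order.

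\section{Examples}\label{sec:examples}

In this section $n/N\to a>0$. We give exact computations and report no simulation.

\subsection{The case $q=1$}
Let $\bu\sim\Nor(0,\rho\,\Id/N)$ and $\|\Sigma\|_{\op}=O(1)$, and let the spectral distribution of $\Sigma$ converge to $\nu$. Then $\gamma_\star$ is the unique solution of
\[
\frac1\gamma=\sigma_0^2+\int\frac{\rho x}{1+a\gamma\rho x}\,\rmd\nu(x).
\]
For $\Sigma=\Id$ and $\rho+\sigma_0^2=1$, writing $1/\gamma_\star=1-R^2$ gives $R^2=a\rho^2/(a\rho+1-R^2)$. This is the formula of \cite{DVW}.

The same example shows that Assumption \ref{ass:2} cannot be dropped. In the summary model, the inverse Fisher information for $\rho$ is $2(\rho+1/(a\gamma_\star))^2/N$. If $\sigma^2$ were known, $|\Y|^2/n-\sigma^2$ would estimate $\rho$ with variance about $2/n+2\rho^2/N$, which is smaller when $a$ is small.

\subsection{The case $q<1$ with LD blocks}
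Let $\bu=b/\sqrt N$ follow \eqref{eq:sparse}. Let $\Sigma$ be block diagonal, with blocks $\Sigma_B$ of bounded size whose empirical distribution converges. The summary model of size $\gamma n$ then splits into independent observations
\[
y_B=\Sigma_Bb_B+(a\gamma)^{-1/2}\Sigma_B^{1/2}W_B ,
\]
whose laws depend continuously on $\gamma$. Suppose that $\gamma_-=\gamma_+$ and take $\gamma=\gamma_\star$.

By Theorem \ref{th:main}, the posterior probabilities of the causal configurations of a given block have the same limit law given $(\Y,\Z)$ as given $y_B$. All the other markers enter fine mapping only through $\gamma_\star$. By Theorem \ref{th:heritability} with $H=0$,
\[
n\,\E\Var(\eta_n\mid\Y,\Z)=\frac{a}{(\rho+\sigma_0^2)^2}\,\frac1N\sum_B\E\Var(b_B'\Sigma_Bb_B\mid y_B)+o(1).
\]

\section{Discussion}\label{sec:discussion}

Theorem \ref{th:main} reduces questions about the genetic effects in Model \eqref{eq:model} to the same questions in a Gaussian shift model. It holds for any LD matrix and any architecture satisfying Assumption \ref{ass:1}. It has four limits.

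First, the genotypes are Gaussian, as in Theorem 2 of \cite{BGL}, and the proof uses their rotational invariance. Second, $N=O(n)$, although the ratio $N/n$ may be as large as one wishes. Third, $\varphi$ may not depend on $\sigma^2$. We obtain the optimal constant for $\rho$, $q$, $|\theta|^2$ and $\eta_n$, but not for $\rho/(\rho+\sigma^2)$, which differs from $\eta_n$ by $O_P(n^{-1/2})$. Fourth, the results describe the information in the data. They do not assert that the posterior can be computed in polynomial time.

It would also be interesting to know whether the number $d$ of actions can be left unbounded.

\section{Proofs}\label{sec:proofs}

By \eqref{eq:levy} applied to $|\theta|$, we have $\E[(1+|\theta|^2)\one_{|\theta|>K}]\to0$ for some $K$. Conditioning on $\{|\theta|\le K\}$ preserves Assumption \ref{ass:1} with the same $I$, and changes the quantities in Theorems \ref{th:prediction} and \ref{th:main} by $o(1)$. In their proofs we therefore assume that $|\theta|\le K$.

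Write $\Z=\X\Sigma^{1/2}$, where $\X$ has independent standard Gaussian rows $x_i$. Extend the sample to an infinite sequence $Y_i=x_i\cdot\theta+\sigma\varepsilon_i$, independent of $B$. Let $\F_{k,t}$ be generated by the first $k$ individuals and by $(S_{t'})_{t'\le t}$. We use two versions of this family. In the \emph{hidden} version it is as just defined, and in the \emph{revealed} version $\sigma^2$ is added to every $\F_{k,t}$. Unless otherwise stated, everything holds for both. Throughout, $k$ and $t$ are $O(n)$, and error terms are uniform in this range.

Let $\omega=(\bu,H,\sigma^2)$ and let $\mu$ be its law given $\F_{k,t}$. We write $\langle\cdot\rangle$ for the integral against $\mu$ and $\E_k$ for the expectation given $\F_{k,t}$. Set
\[
\hat\theta=\langle\theta\rangle,\quad\tilde\theta=\theta-\hat\theta,\quad\Gamma=\langle\tilde\theta\tilde\theta'\rangle,\quad V=\sigma^2+|\tilde\theta|^2,\quad m_n(k,t)=\E|\tilde\theta|^2,
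\]
\[
\psi=\langle\varphi\rangle,\qquad\chi_l=\langle(\varphi_l-\psi_l)\tilde\theta\rangle,\qquad f_l=\langle(\varphi_l-\psi_l)V\rangle,\qquad|\chi|^2=\sum_l|\chi_l|^2 .
\]
An index $k$ is added when needed. Let $I_n(k,t)$ be the mutual information between $\omega$ and the data, conditional on $\sigma^2$ in the revealed version. The filtering equation $\rmd\psi_l=\chi_l\cdot(\rmd S_t-\hat\theta\,\rmd t)$ and the I-MMSE formula \cite{LS,GSV} give, for smooth $F$,
\begin{equation}\label{eq:filter}
\partial_tI_n=\tfrac12m_n,\qquad\partial_tm_n=-\E\|\Gamma\|_F^2,\qquad\partial_t\E F(\psi)=\tfrac12\E\sum_{l,l'}\partial_{ll'}F(\psi)\,\chi_l\cdot\chi_{l'} .
\end{equation}

Represent a new individual by $\xi=(x,e)$, where $e=Y-x\cdot\hat\theta$. Given $\F_{k,t}$ and $\omega$, its law $P_\omega$ is centered Gaussian, with $\E e^2=V$ and $\E[ex]=\tilde\theta$. Let $\bar P=\langle P_\omega\rangle$. For a bounded number $v\ge\sigma_0^2$, let $P_0=\Nor(0,\Id)\otimes\Nor(0,v)$. Denote by $(\cdot,\cdot)_0$ and $\|\cdot\|_0$ the scalar product and the norm of $L^2(P_0)$, and put $\Lambda_\omega=\rmd P_\omega/\rmd P_0$. Define
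\[
D(\xi)=\psi_{k+1}-\psi_k,\qquad\bar D(\omega)=\int D\,\rmd P_\omega,\qquad D^\circ_l(\xi)=\frac{e\,x\cdot\chi_l}{v}+\frac{f_l\,(e^2-v)}{2v^2}.
\]
With two new individuals, define $R=\psi_{k+2}-\psi_k-D(\xi_1)-D(\xi_2)$. Since $\E_k[\psi_{k+2}-\psi_k\mid\xi_i]=D(\xi_i)$, expanding the square gives
\begin{equation}\label{eq:R}
\E|R|^2=g_{k+1}-g_k+2\,\E|\bar D|^2,\qquad\text{where }g_k=\E|D_k|^2 .
\end{equation}

Call \emph{quadratic} a polynomial $Q$ of degree at most two in $\xi$. Under any Gaussian law, its $L^4$ and $L^2$ norms are comparable. Also $\|Q\|_{L^2(P_\omega)}\le C\|Q\|_0$, because the covariances of $P_\omega$ and $P_0$ differ by a bounded matrix of rank at most two. Finally $\int Q\,\rmd P_\omega$ is affine in $(\tilde\theta,V)$, and a direct computation gives
\begin{equation}\label{eq:proj}
\E_k[D_lQ]=\E_k[(\varphi_l-\psi_l)Q]=(D^\circ_l,Q)_0 .
\end{equation}
Taking $Q=D_l^\circ$ and using the Cauchy--Schwarz inequality, we get
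\begin{equation}\label{eq:gain}
\frac{|\chi|^2}{v}+\frac{|f|^2}{2v^2}=\|D^\circ\|_0^2\le C\,\E_k|D|^2 .
\end{equation}
The same bound holds for $\varphi=\theta$, coordinate by coordinate, with the same constant.

Let $A=\{\omega:|V-v|\le\kappa\}$. We call the posterior \emph{$\kappa$-regular} if $\mu(A^c)\le\kappa$ and $\|\Gamma\|_{\op}\le\kappa$. The following lemmas are proved in Section \ref{sec:technical}.

\begin{lemma}\label{lem:parts}
Let $G(k,t)$ be bounded uniformly in $n$, nondecreasing in $k$ and absolutely continuous in $t$, with $G(k,t)=G(k,0)$ for $t<0$. Let $c>0$ and let $w$ be a smooth compactly supported probability density. Put $w_k(\lambda)=w(\lambda+ck/n)$ and $\bar G(k)=\int w_k(\lambda)G(k,n\lambda)\,\rmd\lambda$. Then
\[
\bar G(k_1)-\bar G(k_0)=\sum_{k_0\le k<k_1}\int w_k(\lambda)\big[G(k+1,\cdot)-G(k,\cdot)-c\,\partial_tG(k,\cdot)\big](n\lambda)\,\rmd\lambda+O(1/n).
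\]
In particular, if $G(k+1,t)-G(k,t)\ge c\,\partial_tG(k,t)\ge0$ for all $k$ and $t$, then for $\zeta\in(0,1/2)$,
\begin{equation}\label{eq:dominate}
G(n,0)\ge G\big(\lfloor(1-2\zeta)n\rfloor,c\zeta n\big)-o(1).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:conc}
Fix $\zeta>0$ and let $\Delta=m_n(k,t)-m_n(k,t+\zeta n)$. Then
\[
\E\big||\tilde\theta|^2-m_n(k,t)\big|+\E\|\Gamma\|_{\op}\le C\sqrt\Delta+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:weak}
If the posterior is $\kappa$-regular, $\kappa$ is small and $n$ is large, then $\|\Lambda_\omega\|_0\le C$ on $A$, and for every $g\in L^2(\mu)$,
\[
\Big\|\int_Ag(\omega)(\Lambda_\omega-1)\,\rmd\mu\Big\|_0\le C\kappa^{1/4}\langle g^2\rangle^{1/2}.
\]
Moreover $\KL(\bar P\,\|\,P_0)\le C\kappa^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:row}
Under the assumptions of Lemma \ref{lem:weak},
\begin{align}
\langle|\bar D|^2\rangle&\le C\kappa^{1/4}\,\E_k|D|^2+2\,\E_k\big[|D|^2\one_{A^c}\big],\label{eq:rowa}\\
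\E_k|D-D^\circ|^2&\le C\kappa^{1/2}\,\E_k|D|^2+C\,\E_k|R|^2 .\label{eq:rowb}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:f}
Write $\|\cdot\|$ for the norm of $L^2(\PP)$.

\noindent(a) In the hidden version, for fixed $\zeta>0$ and $k\ge\zeta n$,
\begin{multline*}
\|f_{k-1}\|^2\le C\|f_{k-1}\|\,\|D_{k-1}-D^\circ_{k-1}\|+o(n^{-1/2})\|f_k\|\\
+C_\zeta\|f_k-f_{k-1}\|\big(\E|\chi_k|^2+\E\|\Gamma_k\|_F^2+1/n\big)^{1/2}.
\end{multline*}
(b) In the revealed version, $\|f\|^2\le C(N/t^2+1/t+\E\|\Gamma\|_F^2)$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:prediction}}

\emph{Step 1: the information carried by one individual.} Let $J(k,t)=I_n(k+1,t)-I_n(k,t)$ and $h(m)=\frac12\log(1+m/\sigma_0^2)$. With $v=\sigma_0^2+m_n(k,t)$,
\[
J=\E\,\KL(P_\omega\|P_0)-\E\,\KL(\bar P\|P_0)=h(m_n)-\E\,\KL(\bar P\|P_0)+o(1).
\]
The last divergence is bounded. By Lemma \ref{lem:conc} and Markov's inequality, the posterior is $\kappa$-regular except with probability $C\kappa^{-2}(\sqrt\Delta+o(1))$. Since $m_n$ is bounded and monotone, the integral of $\Delta$ in $\lambda=t/n$ is at most $C\zeta$. We apply Lemma \ref{lem:weak} and let $n\to\infty$, then $\zeta\to0$, then $\kappa\to0$. For every $\lambda_1>0$, this gives
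\begin{equation}\label{eq:J}
J\le h(m_n)+o(1),\qquad\sup_k\int_0^{\lambda_1}|J-h(m_n)|(k,n\lambda)\,\rmd\lambda\to0 .
\end{equation}

\emph{Step 2: the limit of the mutual information.} It is enough to argue along subsequences. We may thus assume that $n^{-1}I_n(\lfloor sn\rfloor,\lambda n)$ converges locally uniformly to a Lipschitz function $i(s,\lambda)$. This function is concave in $\lambda$, and $i(0,\cdot)=I$. For $c>0$, put
\[
L(c)=\sup_{m>-\sigma_0^2}\{h(m)-cm/2\}=\tfrac12\big(c\sigma_0^2-1-\log(c\sigma_0^2)\big).
\]
The function $L$ is convex, and the supremum is attained at $\sigma_0^2+m=1/c$. By \eqref{eq:J}, $J\le L(c)+c\,\partial_tI_n+o(1)$. Apply Lemma \ref{lem:parts} to $I_n/n$, with weights that shrink to a line and remain in $\{\lambda>0\}$. We obtain
\begin{equation}\label{eq:dp}
i(s_2,\lambda_2)\le i(s_1,\lambda_1)+(s_2-s_1)L\Big(\frac{\lambda_1-\lambda_2}{s_2-s_1}\Big),\qquad s_1<s_2,\quad\lambda_1>\lambda_2\ge0 .
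\end{equation}

We claim that, for $\alpha>0$,
\begin{equation}\label{eq:hopf}
i(\alpha,0)\ge\min_{\gamma>0}\Phi_\alpha(\gamma),\qquad\text{where }\Phi_\alpha(\gamma)=I(\gamma)+\alpha L(\gamma/\alpha).
\end{equation}
Let $k_1=\lfloor\alpha n\rfloor$, let $t_{k_1}$ be uniform on $[0,\delta n]$, and define backwards
\[
t_k=t_{k+1}+c_k,\qquad c_k=1/\big(\sigma_0^2+m_n(k,t_{k+1})\big).
\]
Since $c_k$ is a nondecreasing function of $t_{k+1}$, each $t_k/n$ has a density bounded by $1/\delta$. By the concavity of $I_n$ in $t$,
\[
I_n(k+1,t_{k+1})-I_n(k,t_k)\ge\big(J-\tfrac12c_km_n\big)(k,t_{k+1})=L(c_k)+\big(J-h(m_n)\big)(k,t_{k+1}).
\]
Sum over $k<k_1$. By \eqref{eq:J}, the last terms contribute $o(n)$ in mean. If $\bar c$ is the average of the $c_k$, then $\sum_kL(c_k)\ge k_1L(\bar c)$ and $I_n(0,t_0)\ge I_n(0,k_1\bar c)$. Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{eq:hopf}.

\emph{Step 3: lines of constant prediction error.} Up to a constant, $\Phi_\alpha(\gamma)$ equals $I(\gamma)+\frac12\sigma_0^2\gamma-\frac\alpha2\log\gamma$. Choose a minimizer $\gamma(\alpha)$. It is nondecreasing in $\alpha$, and its limit points as $\alpha\to1$ lie in $[\gamma_-,\gamma_+]$. Put
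\[
c(\alpha)=\gamma(\alpha)/\alpha,\qquad\ell_\alpha(s)=(\alpha-s)c(\alpha).
\]
Let $0\le s<\alpha$. By \eqref{eq:dp},
\[
i(s,\lambda)\ge i(\alpha,0)-(\alpha-s)L\big(\lambda/(\alpha-s)\big)\qquad\text{for all }\lambda>0 .
\]
Equality holds at $\lambda=\ell_\alpha(s)$. Indeed, \eqref{eq:dp} and \eqref{eq:hopf} give
\[
i(s,\ell_\alpha(s))\le I(\gamma(\alpha))+sL(c(\alpha))\le i(\alpha,0)-(\alpha-s)L(c(\alpha)).
\]
The concave function $i(s,\cdot)$ is therefore touched from below at $\ell_\alpha(s)$ by a smooth function. It is differentiable there, with derivative $-L'(c(\alpha))=\frac12(1/c(\alpha)-\sigma_0^2)$. Its one-sided derivatives at distance $\delta$ differ from this value by $O(\delta)$. Since the $I_n(k,\cdot)$ are concave, we obtain, for $s_1<\alpha$ and small $\delta$,
\begin{equation}\label{eq:tube}
\limsup_{n\to\infty}\ \sup\Big\{\Big|\sigma_0^2+m_n(k,n\lambda)-\frac1{c(\alpha)}\Big|:\ k\le s_1n,\ |\lambda-\ell_\alpha(k/n)|\le\delta\Big\}\le C\delta ,
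\end{equation}
where $C$ may depend on $\alpha$ and $s_1$.

At $s=0$ we get $1/c(\alpha)=\sigma_0^2+2I'(\gamma(\alpha))$. For $\alpha=1$, this is the first assertion of the theorem. It also shows that $c(\alpha)$ is nondecreasing, and bounded above and away from zero.

\emph{Step 4: conclusion.} For $\alpha>1$, we have $m_n(n,0)\ge m_n(n,n\ell_\alpha(1))\to1/c(\alpha)-\sigma_0^2$. Letting $\alpha\downarrow1$ gives the lower bound.

By \eqref{eq:gain} for $\varphi=\theta$ and by \eqref{eq:filter}, inequality \eqref{eq:dominate} applies to $G=-m_n$ with some constant $c>0$. Put $s=1-2\zeta$ and take $\alpha>s$ so close to $s$ that $\ell_\alpha(s)<c\zeta$. Then
\[
m_n(n,0)\le m_n(\lfloor sn\rfloor,n\ell_\alpha(s))+o(1)\to1/c(\alpha)-\sigma_0^2 .
\]
Letting $\zeta\to0$ gives the upper bound. \qed

\subsection{Proof of Theorem \ref{th:main}}

By uniform approximation, we may assume that $F$ is smooth and strongly convex on the cube. Let $G(k,t)=\E F(\psi)$. Then $G(k+1,t)-G(k,t)$ is comparable to $g_k$, and $\partial_tG$ is comparable to $\E|\chi|^2$. By \eqref{eq:gain}, inequality \eqref{eq:dominate} holds with some constant $c=c_0>0$. We must compare $G(n,0)$, in the hidden version, with $G(0,\cdot)$, which is the same in both versions. We again argue along subsequences.

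\emph{Step 1: choice of a line.} Fix $s_1\in(0,1]$. For $\alpha\in(s_1,2)$, the function
\[
\Theta_n(\alpha)=\frac1n\sum_{k\le s_1n}G\big(k,n\ell_\alpha(k/n)\big)
\]
is bounded and nondecreasing. By Helly's theorem, we may assume that it converges pointwise in both versions. Fix an $\alpha$ at which both limits are differentiable, as is the case for almost every $\alpha$. Put $c=c(\alpha)$ and $v=1/c$. From now on, constants may depend on $\alpha$, $s_1$ and $F$, but not on $\delta$.

Take $w$ in Lemma \ref{lem:parts} with $w\le C/\delta$ and support in $[\gamma(\alpha)-\delta,\gamma(\alpha)+\delta]$. Then $w_k$ is supported within $\delta$ of $\ell_\alpha(k/n)$. Since $\sum_kg_k\le d$ for each $t$, we can choose $k_1\in[s_1n,s_1n+\sqrt n]$ such that the integral of $g_{k_1}$ in $\lambda$ over the relevant bounded range is $O(n^{-1/2})$ in both versions. For a random quantity $\Xi$ defined at each $(k,t)$, put
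\[
\av{\Xi}=\sum_{k<k_1}\int w_k(\lambda)\,\E\,\Xi(k,n\lambda)\,\rmd\lambda .
\]
We write $\av\Xi\lesssim b$ for $\limsup_n\av\Xi\le Cb$. We claim that
\begin{equation}\label{eq:budget}
\av{|\chi|^2}+\av{\|\Gamma\|_F^2}+\av{|D|^2}\lesssim1 .
\end{equation}
As $c(\cdot)$ is nondecreasing, $\ell_{\alpha_2}(s)-\ell_{\alpha_1}(s)\ge(\alpha_2-\alpha_1)/C$ for $s<\alpha_1<\alpha_2$. Hence
\[
\av{|\chi|^2}\le\frac C\delta\big(\Theta_n(\alpha+C\delta)-\Theta_n(\alpha-C\delta)\big)+o(1),
\]
which is bounded by the choice of $\alpha$. The bound for $\Gamma$ follows from \eqref{eq:filter} and \eqref{eq:tube}. The bound for $D$ follows from Lemma \ref{lem:parts} and the bound for $\chi$.

We have $w_{k+1}-w_k=O(1/n)$. By the choice of $k_1$, replacing $k$ by $k+1$ in $\Xi$ thus changes $\av\Xi$ by $o(1)$ whenever $\E|\Xi|\le Cg_k$. The same is true for $\Xi=\|\Gamma\|_F^2$, whose mean has integral $O(1/n)$ in $\lambda$ for each $k$.

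\emph{Step 2: regularity near the line.} Let $\kappa=C_1\sqrt\delta$, with $C_1$ large. Let $\mathcal B_k$ be the event that the posterior is not $\kappa$-regular or that $|V-v|>\kappa$. We show that
\begin{equation}\label{eq:bad}
\av{|D|^2\one_{\mathcal B}}\to0 .
\end{equation}

Fix $\lambda$. The indices $k<k_1$ with $w_k(\lambda)>0$ lie in an interval $\mathcal K$ of length $O(\delta n)$. Choose two points $(s^{(j)},\lambda^{(j)})$, $j=1,2$, within $O(\delta)$ of the line, such that $i(s^{(j)},\cdot)$ is differentiable at $\lambda^{(j)}$ and the corresponding $\sigma$-fields satisfy $\F^{(1)}\subset\F_{k,n\lambda}\subset\F^{(2)}$ for all $k\in\mathcal K$.

Apply Lemma \ref{lem:conc} at these points, letting $n\to\infty$ and then $\zeta\to0$. We get $\E\|\Gamma^{(2)}\|_{\op}\to0$, and each $|\theta-\hat\theta^{(j)}|^2$ converges in $L^1$ to a constant. By \eqref{eq:tube}, both constants are $v-\sigma_0^2+O(\delta)$. Put $z=\hat\theta^{(2)}-\hat\theta^{(1)}$. The second moment of $(\theta-\hat\theta^{(2)})\cdot z$ is at most $C\,\E\|\Gamma^{(2)}\|_{\op}$, so $|z|^2$ converges in $L^1$ to a constant which is $O(\delta)$. For $k\in\mathcal K$,
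\[
|\hat\theta_k-\hat\theta^{(1)}|^2\le\E_k|z|^2,\qquad\|\Gamma_k\|_{\op}\le\E_k\big[\|\Gamma^{(2)}\|_{\op}+|z|^2\big].
\]
By Doob's maximal inequality, with probability tending to one, both right-hand sides are $O(\delta)$ for all $k\in\mathcal K$. The same inequality shows that, uniformly in $k\in\mathcal K$, the posterior probability that $|\theta-\hat\theta^{(1)}|^2$ is further than $\delta$ from its limit tends to zero in probability. Hence $\PP(\bigcup_{k\in\mathcal K}\mathcal B_k)\to0$.

Since $\psi$ is a bounded martingale in $k$, Burkholder's inequality gives $\E(\sum_k|D_k|^2)^2\le C$. Thus $\sum_{k\in\mathcal K}\E|D_k|^2\one_{\mathcal B_k}\to0$, and \eqref{eq:bad} follows by dominated convergence in $\lambda$.

\emph{Step 3: exchanging individuals for summary information.} When the posterior is not regular, $\langle|\bar D|^2\rangle$ and $\E_k|D-D^\circ|^2$ are still at most $C\,\E_k|D|^2$, by \eqref{eq:gain}. So \eqref{eq:rowa}, \eqref{eq:budget} and \eqref{eq:bad} give $\av{|\bar D|^2}\lesssim\delta^{1/8}$. In \eqref{eq:R}, the terms $g_{k+1}-g_k$ contribute at most $o(1)$. Using \eqref{eq:rowb}, we obtain
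\begin{equation}\label{eq:quad}
\av{|R|^2}\lesssim\delta^{1/8},\qquad\av{|D-D^\circ|^2}\lesssim\delta^{1/8}.
\end{equation}

We draw two consequences. First, $R$ is $D_{k+1}-D_k$ evaluated at the individual $k+2$. Thus $D^\circ_{k+1}-D^\circ_k$, evaluated at this individual, also satisfies the bound \eqref{eq:quad}. It is a polynomial in $\varepsilon_{k+2}$ whose coefficients are independent of $\varepsilon_{k+2}$, and its leading coefficient is $\sigma^2(f_{k+1}-f_k)/(2v^2)$. Therefore
\begin{equation}\label{eq:fstable}
\av{|f_{k+1}-f_k|^2}\lesssim\delta^{1/8}.
\end{equation}
Second, a regular posterior has $\|D^\circ\|_0^2\le C\kappa$, so that $\E_k|D^\circ|^3\le C\kappa^{1/2}\,\E_k|D|^2$. As $D$ is bounded, $|D|^3\le C(|D-D^\circ|^2+|D^\circ|^3)$. Hence $\av{|D|^3}\lesssim\delta^{1/8}$.

Now Taylor's formula gives
\[
G(k+1,t)-G(k,t)=\tfrac12\E\sum_{l,l'}\partial_{ll'}F(\psi)\,\E_k[D_lD_{l'}]+O(\E|D|^3).
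\]
By \eqref{eq:proj},
\[
\E_k[D_lD_{l'}]=\frac{\chi_l\cdot\chi_{l'}}v+\frac{f_lf_{l'}}{2v^2}+\E_k\big[D_l(D_{l'}-D^\circ_{l'})\big].
\]
By \eqref{eq:filter}, the first term contributes exactly $c\,\partial_tG$, and so it cancels in Lemma \ref{lem:parts}. The last term is bounded using \eqref{eq:budget}, \eqref{eq:quad} and the Cauchy--Schwarz inequality. For $0\le k_2\le k_3\le k_1$, we conclude that
\begin{equation}\label{eq:transport}
-C\delta^{1/16}-o(1)\le\bar G(k_3)-\bar G(k_2)\le C\av{|f|^2\one_{k_2\le k<k_3}}+C\delta^{1/16}+o(1).
\end{equation}
The lower bound uses the convexity of $F$.

\emph{Step 4: the first inequality.} Take $\zeta$ so small that $\gamma(\alpha)>\gamma_--\epsilon$ for all $\alpha\in(1-3\zeta,1)$. Let $s_1=1-3\zeta$, and choose $\alpha$ in Step 1 so close to $s_1$ that $\alpha<1$ and $\ell_\alpha(s_1)<c_0\zeta/2$. For small $\delta$, inequalities \eqref{eq:dominate} and \eqref{eq:transport} give, in the hidden version,
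\[
G(n,0)\ge\bar G(k_1)-o(1)\ge\bar G(0)-C\delta^{1/16}-o(1)\ge G\big(0,(\gamma_--\epsilon)n\big)-C\delta^{1/16}-o(1).
\]
It remains to let $\delta\to0$.

\emph{Step 5: the second inequality.} Let $s_1=1$, and choose $\alpha>1$ in Step 1 with $\gamma(\alpha)<\gamma_++\epsilon$. Fix $\zeta\in(0,1/2)$ and put $k_0=\lceil\zeta n\rceil$.

In the hidden version, $\av{|f|^2}\lesssim1$ by \eqref{eq:gain} and \eqref{eq:budget}. Sum Lemma \ref{lem:f}(a) against the weights, and use the Cauchy--Schwarz inequality with \eqref{eq:budget}, \eqref{eq:quad} and \eqref{eq:fstable}. This gives
\[
\av{|f|^2\one_{k\ge k_0}}\lesssim C_\zeta\delta^{1/16}.
\]
In the revealed version, $t$ is of order $n$ near the line when $k<k_0$. Lemma \ref{lem:f}(b), \eqref{eq:filter} and \eqref{eq:tube} then give
\[
\av{|f|^2\one_{k<k_0}}\lesssim\zeta ,
\]
with a constant independent of $\zeta$ and $\delta$. By Jensen's inequality, revealing $\sigma^2$ increases $G$. Applying \eqref{eq:transport} once in each version, we get
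\begin{align*}
G^{\rm hid}(n,0)\le\bar G^{\rm hid}(k_1)&\le\bar G^{\rm hid}(k_0)+C_\zeta\delta^{1/16}+o(1)\\
&\le\bar G^{\rm rev}(k_0)+C_\zeta\delta^{1/16}+o(1)\le\bar G(0)+C\zeta+C_\zeta\delta^{1/16}+o(1).
\end{align*}
For small $\delta$, $\bar G(0)\le G(0,(\gamma_++\epsilon)n)$. Letting $\delta\to0$ and then $\zeta\to0$ ends the proof. \qed

\subsection{Proof of Theorem \ref{th:heritability}}

Write $u_j=\sqrt{\rho/(Nq)}\,z_j\one_{U_j\le q}$, with independent standard Gaussian $z_j$ and uniform $U_j$. Then $\bu$ is at $L^2$ distance $o(1)$ from its version with $H=0$, so Assumption \ref{ass:1} holds by Lemma \ref{lem:levy}.

In each case $\E T^4=O(1)$. For $|\theta|^2=\bu'\Sigma\bu$, this follows from the moment bound for quadratic forms in independent variables \cite[Lemma B.26]{BS}, applied given $H$. Truncating $T$ at a large level therefore changes its expected conditional variances by a uniformly small amount. Theorem \ref{th:main} with $F(x)=x^2$, applied to the truncated and rescaled variable, gives the inequalities.

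Finally, $n\Var(\eta_n\mid\Y,\Z)=(|\Y|^2/n)^{-2}\Var(T\mid\Y,\Z)$. The first factor converges to $(\rho_0+\sigma_0^2)^{-2}$ in $L^2$, and the second is bounded in $L^2$. \qed

\subsection{Proofs of technical lemmas}\label{sec:technical}

\subsubsection{Proof of Lemma \ref{lem:levy}}
A $1$-Lipschitz function of $\theta$ is a function $g(b)$ with Lipschitz constant $C/\sqrt N$. By uniform integrability, we may assume that $|b_j|\le K$. On this cube, for every $\zeta>0$,
\[
|b-b^*|/\sqrt N\le\zeta+K|b-b^*|_1/(2\zeta N).
\]
So $g$ is within $C\zeta$ of the function $b\mapsto\inf_{b^*}\{g(b^*)+CK|b-b^*|_1/(2\zeta N)\}$. This function changes by $O(1/N)$ when one group is modified, and its variance is $O(1/N)$ by the Efron--Stein inequality. This proves \eqref{eq:levy}. The last assertion follows from the triangle inequality in $L^2$. \qed

\subsubsection{Proof of Lemma \ref{lem:parts}}
Write $G_k(\lambda)=G(k,n\lambda)$. Then
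\[
\bar G(k+1)-\bar G(k)=\int w_k(G_{k+1}-G_k)+\int(w_{k+1}-w_k)G_k+\int(w_{k+1}-w_k)(G_{k+1}-G_k).
\]
The second term is $\frac cn\int w_k'G_k+O(n^{-2})$, which equals $-c\int w_k\partial_tG+O(n^{-2})$. The third terms sum to $O(1/n)$, since $G$ is bounded and monotone in $k$. For \eqref{eq:dominate}, take $k_0=\lfloor(1-2\zeta)n\rfloor$ and $w_{k_0}$ supported in $(c\zeta,2c\zeta)$. Then $w_n$ is supported in $(-\infty,0]$, so that $\bar G(n)=G(n,0)$. \qed

\subsubsection{Proof of Lemma \ref{lem:conc}}
Let $\imath(k,t)$ be the information density, whose mean is $I_n(k,t)$. It equals $-k\log\sigma-|\varepsilon|^2/2+t|\theta|^2/2+\theta\cdot B_t-n\mathcal Z$, where
\[
\mathcal Z=\frac1n\log\int\sigma_*^{-k}\exp\Big(-\frac{|\X(\theta-\theta_*)+\sigma\varepsilon|^2}{2\sigma_*^2}+\theta_*\cdot(t\theta+B_t)-\frac{t|\theta_*|^2}2\Big).
\]
The integral is over the prior of $(\theta_*,\sigma_*)$, with $\sigma_*=\sigma$ in the revealed version. Since $N=O(n)$, the convex set $\{\|\X\|_{\op}+|\varepsilon|\le C\sqrt n\}$ has a complement of exponentially small probability. On this set, $\mathcal Z$ is $O(n^{-1/2})$-Lipschitz in the Gaussian variables $(\X,\varepsilon,B_t/\sqrt t)$ and $O(1)$-Lipschitz in $(\theta,\sigma)$. It also has bounded moments. The Gaussian Poincar\'e inequality, \eqref{eq:levy} and $\tau_n\to0$ give $\Var\mathcal Z\to0$. The other terms are explicit, and so $\E|\imath-I_n|=o(n)$.

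Next, $\rmd\imath=\frac12|\tilde\theta|^2\,\rmd t+\tilde\theta\cdot\rmd B_t$. Hence the average of $|\tilde\theta|^2$ over the time interval $[t,t+\zeta n]$ is within $o(1)$ of its mean in $L^1$. On this interval, $\hat\theta$ moves by at most $\sqrt\Delta$ in $L^2$. This proves the bound on $|\tilde\theta|^2$.

Finally, the best linear estimator based on $S_{t+\zeta n}-S_t$ has conditional risk $\Tr[\Gamma(\Id+\zeta n\Gamma)^{-1}]$. This is at most $\Tr\Gamma-\|\Gamma\|_{\op}+1/(\zeta n)$. Thus $\E\|\Gamma\|_{\op}\le\Delta+1/(\zeta n)$. \qed

\subsubsection{Proof of Lemma \ref{lem:weak}}
In the coordinates $(x,e/\sqrt v)$, the covariance of $P_\omega$ is $\Id+E_\omega$, where
\[
E_\omega=\begin{pmatrix}0&p\\p'&z\end{pmatrix},\qquad p=\frac{\tilde\theta}{\sqrt v},\qquad z=\frac Vv-1 .
\]
On $A$ we have $|p|^2\le1-\sigma_0^2/(2v)$ and $|z|\le C\kappa$, so $\|E_\omega\|_{\op}$ is bounded away from $1$. For $\omega_1,\omega_2\in A$, a Gaussian integration gives
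\[
(\Lambda_{\omega_1},\Lambda_{\omega_2})_0=\det(\Id-E_{\omega_1}E_{\omega_2})^{-1/2}=\big((1-p_1\cdot p_2)^2-z_1z_2\big)^{-1/2}.
\]
This quantity is bounded, and differs from $1$ by at most $C(|\tilde\theta_1\cdot\tilde\theta_2|+\kappa^2)$. The mean of $(\tilde\theta_1\cdot\tilde\theta_2)^2$ under $\mu\otimes\mu$ is $\|\Gamma\|_F^2\le\|\Gamma\|_{\op}\Tr\Gamma\le C\kappa$. So the kernel $(\Lambda_{\omega_1}-1,\Lambda_{\omega_2}-1)_0$ on $A\times A$ has Hilbert--Schmidt norm at most $C\kappa^{1/2}$. This proves the displayed inequality.

Taking $g=1$, we get
\begin{equation}\label{eq:Lbar}
\|\bar\Lambda-1\|_0\le C\kappa^{1/4},\qquad\text{where }\bar\Lambda=\int_A\Lambda_\omega\,\rmd\mu .
\end{equation}
To bound $\KL(\bar P\|P_0)$, split $\mu$ over $A$ and $A^c$ and use convexity. The first part is at most a $\chi^2$ divergence, which is $O(\kappa^{1/2})$ by \eqref{eq:Lbar}. The second is $O(\kappa)$, because $\KL(P_\omega\|P_0)$ is bounded. \qed

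\subsubsection{Proof of Lemma \ref{lem:row}}
We may take $d=1$. We first prove \eqref{eq:rowa}. Let $\mathcal E=\{\bar\Lambda<1/2\}$. By \eqref{eq:Lbar}, $P_0(\mathcal E)\le C\kappa^{1/2}$, and hence $P_\omega(\mathcal E)\le C\kappa^{1/4}$ on $A$. The Cauchy--Schwarz inequality gives
\[
\int_A\Big|\int_{\mathcal E}D\,\rmd P_\omega\Big|^2\rmd\mu\le C\kappa^{1/4}\,\E_kD^2 .
\]
On the other hand, $\|D\one_{\mathcal E^c}\|_0^2\le2\,\E_kD^2$. Put $d_0=\int_{\mathcal E^c}D\,\rmd P_0$, so that $d_0^2\le2\,\E_kD^2$. The dual form of Lemma \ref{lem:weak} gives
\[
\int_A\Big|\int_{\mathcal E^c}D\,\rmd P_\omega-d_0\Big|^2\rmd\mu\le C\kappa^{1/2}\,\E_kD^2 .
\]
Since $\langle\bar D\rangle=0$, we have $\langle\bar D^2\rangle\le\langle(\bar D-d_0)^2\rangle$. The two displays bound the integral over $A$. The integral over $A^c$ is at most $2\,\E_k[D^2\one_{A^c}]+2\kappa d_0^2$. This proves \eqref{eq:rowa}.

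We prove \eqref{eq:rowb} in three steps. Write $\|\cdot\|_\omega$ for the norm of $L^2(P_\omega)$. Let $Q_\omega$ be the projection of $D$ onto the quadratics in this space, and let $r(\omega)=\|D-Q_\omega\|_\omega^2$.

\emph{(i) $D$ is nearly quadratic under each $P_\omega$.} Put $\xi_\pm=(\xi_1\pm\xi_2)/\sqrt2$. The likelihood of two individuals depends on them only through the sum of their squared residuals. So $\psi_{k+2}$ is unchanged when $(\xi_1,\xi_2)$ is replaced by $(\xi_+,\xi_-)$, and so is the law $P_\omega\otimes P_\omega$. Consequently
\[
\E_k\big[(D(\xi_1)+D(\xi_2)-D(\xi_+)-D(\xi_-))^2\mid\omega\big]\le4\,\E_k[R^2\mid\omega].
\]
Take the conditional expectation given $\xi_1$ inside the square. By Mehler's formula, this multiplies the Hermite component of $D$ of degree $j\ge1$ by $1-2^{1-j/2}$. This factor exceeds $1/4$ for $j\ge3$. Hence $\langle r\rangle\le64\,\E_kR^2$.

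\emph{(ii) One quadratic serves for all $\omega$.} Choose $\omega_*$ with $r(\omega_*)\le\langle r\rangle$, and put $Q=Q_{\omega_*}$. The divergence $\KL(P_\omega\|P_{\omega_*})$ is bounded, so the set $\mathcal E_\omega=\{\rmd P_\omega/\rmd P_{\omega_*}>K_1\}$ has $P_\omega$-measure at most $C/\log K_1$. The $L^4$ and $L^2$ norms of quadratics are comparable. For a large constant $K_1$, the set $\mathcal E_\omega$ thus carries at most half of $\|Q_\omega-Q\|_\omega^2$. Therefore
\[
\|Q_\omega-Q\|_\omega^2\le2\|(Q_\omega-Q)\one_{\mathcal E_\omega^c}\|_\omega^2\le4r(\omega)+4K_1r(\omega_*).
\]
Averaging over $\omega$ gives $\E_k(D-Q)^2\le C\,\E_kR^2$.

\emph{(iii) This quadratic is close to $D^\circ$.} By \eqref{eq:Lbar} and $\mu(A^c)\le\kappa$, any two quadratics satisfy
\[
\big|\E_k[Q_1Q_2]-(Q_1,Q_2)_0\big|\le C\kappa^{1/4}\|Q_1\|_0\|Q_2\|_0 .
\]
Put $Q_1=Q-D^\circ$. For small $\kappa$, this inequality and \eqref{eq:proj} give
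\begin{align*}
\tfrac12\|Q_1\|_0^2\le\E_kQ_1^2&=\E_k[(Q-D)Q_1]+(D^\circ,Q_1)_0-\E_k[D^\circ Q_1]\\
&\le C\big((\E_kR^2)^{1/2}+\kappa^{1/4}\|D^\circ\|_0\big)\|Q_1\|_0 .
\end{align*}
Together with (ii) and \eqref{eq:gain}, this proves \eqref{eq:rowb}. \qed

\subsubsection{Proof of Lemma \ref{lem:f}}
We may take $d=1$.

(a) Let $\X$ and $\Y$ contain the first $k$ individuals, and put $r=\Y-\X\theta$. Consider the symmetric $k\times k$ matrix
\[
M=\big\langle(\varphi-\psi)(rr'-\sigma^2\Id)\big\rangle .
\]

We first bound its trace. Let $\pi$ be the prior density of $y=\sigma^2$. Given the data and $(\bu,H)$, the density of $y$ is proportional to $\pi(y)y^{-k/2}e^{-|r|^2/(2y)}$. An integration by parts shows that $|r|^2-ky$ and $-\partial_y(2y^2\pi)/\pi$ have the same conditional mean. Since $\varphi$ does not depend on $y$,
\begin{equation}\label{eq:trace}
\E(\Tr M)^2\le C\tau_n^{-2}=o(n).
\end{equation}

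We next bound a diagonal entry. For an orthogonal matrix $O$, replacing $(\X,\Y)$ by $(O\X,O\Y)$ preserves the law of the data and the posterior, and changes $M$ into $OMO'$. Averaging over $O$ gives
\[
\E M_{kk}^2=\frac{\E(\Tr M)^2+2\,\E\|M\|_F^2}{k(k+2)} .
\]
With $\hat r=\langle r\rangle$, we have
\[
M=-\hat r(\X\chi)'-(\X\chi)\hat r'+\X\big\langle(\varphi-\psi)\tilde\theta\tilde\theta'\big\rangle\X'-\big\langle(\varphi-\psi)\sigma^2\big\rangle\Id .
\]
The matrix $\langle(\varphi-\psi)\tilde\theta\tilde\theta'\rangle$ lies between $-\Gamma$ and $\Gamma$, so its Frobenius norm is at most $\|\Gamma\|_F$. Also $\|\X\|_{\op}+|\hat r|\le C\sqrt n$ outside an event of exponentially small probability. For $k\ge\zeta n$, it follows that
\begin{equation}\label{eq:diag}
\E M_{kk}^2\le C_\zeta\big(\E|\chi_k|^2+\E\|\Gamma_k\|_F^2+1/n\big).
\end{equation}

Finally, $f_k$ is a symmetric function of the $k$ individuals, so
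\[
k^{-1}\,\E[f_k\Tr M]=\E[f_kM_{kk}]=\E[f_{k-1}M_{kk}]+\E[(f_k-f_{k-1})M_{kk}].
\]
The variable $r_k^2-\sigma^2=\sigma^2(\varepsilon_k^2-1)$ is centered given $\omega$ and $\F_{k-1,t}$. Writing $\varphi-\psi_k=\varphi-\psi_{k-1}-D_{k-1}$, we get
\begin{align*}
\E[f_{k-1}M_{kk}]&=-\E\big[f_{k-1}D_{k-1}(r_k^2-\sigma^2)\big]\\
&=-v^{-2}\,\E[\sigma^4f_{k-1}^2]+O\big(\|f_{k-1}\|\,\|D_{k-1}-D^\circ_{k-1}\|\big).
\end{align*}
The last step uses $\E_{k-1}[D^\circ_{k-1}(r_k^2-\sigma^2)\mid\omega]=\sigma^4f_{k-1}/v^2$. Combining these identities with \eqref{eq:trace} and \eqref{eq:diag} proves (a).

(b) When $\sigma^2$ is revealed, $f^2\le\Var(|\tilde\theta|^2\mid\F_{k,t})$. Put $W=B_t/\sqrt t$. The Jacobian of $\hat\theta$ in $W$ is $\sqrt t\,\Gamma$. A standard Gaussian vector $W$ and a smooth vector field $g$ satisfy $\E(W\cdot g-\operatorname{div}g)^2\le\E|g|^2+\E\|\nabla g\|_F^2$; see \cite{BZ}. Thus $\Upsilon=W\cdot\tilde\theta+\sqrt t\,\Tr\Gamma$ satisfies $\E\Upsilon^2\le C+t\,\E\|\Gamma\|_F^2$. Expanding $|S_t/t-\hat\theta|^2=|\tilde\theta+W/\sqrt t|^2$ gives
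\[
|\tilde\theta|^2=\Big(|S_t/t-\hat\theta|^2-\frac Nt+2\Tr\Gamma\Big)-\frac{|W|^2-N}t-\frac{2\Upsilon}{\sqrt t}.
\]
The term in parentheses is a function of the data, and (b) follows. \qed

\end{document}
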